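\documentclass[11pt]{article}
\usepackage{amsmath, amssymb, amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\st}{st}
\DeclareMathOperator{\Span}{span}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\M}{{\mathcal M}}
\newcommand{\Stress}{\mathcal S}

\title{Affine stresses: partition of unity and reconstruction\\ via Euler's identity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A conjecture of Kalai, extended by Novik and Zheng, predicts that a simplicial polytope without large missing faces can be recovered from its affine stresses. Novik and Zheng showed that for $1\leq j<i\leq d/2$, the affine $j$-stresses are spanned by derivatives of the affine $i$-stresses in two cases: for simplicial $d$-polytopes whose missing faces have dimension at most $d-2i+1$, and for generically embedded flag PL $(d-1)$-spheres. We give a short proof of this theorem, including the case $d=2i$, that applies to $\Z/2\Z$-homology spheres as well. Beyond Poincar\'e duality and the Lefschetz theorem, it needs only Euler's identity for homogeneous polynomials. The same argument yields the partition of unity of affine stresses and the sharper reconstruction theorem of Murai, Novik, and Zheng for $d>2i$.
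\end{abstract}

{\small \noindent{\bf MSC codes:} 05E45, 13F55, 52B05, 52C25}

\section{Introduction}
\subsection{Partition of unity}
Arguments about stresses on a sphere often pass through the stars of its vertices. For this to work, one needs to know that the stresses supported on stars span all the others. Such a statement is called a \emph{partition of unity}. For linear stresses it goes back to Lee \cite{Lee} for shellable spheres, and to Adiprasito \cite{Adiprasito} for Cohen--Macaulay complexes; see also Adiprasito and Yashfe \cite{AY}.

Novik and Zheng \cite{NZ} found the counterpart for affine stresses of degree less than $d/2$ on a $(d-1)$-sphere. They prove it for generically embedded PL spheres by following the stress spaces through bistellar flips. For polytopes and homology spheres they sketch an argument, suggested by Adiprasito, Murai, and a referee, that adapts a double complex from \cite{AY}. Theorem~\ref{thm:partition} below recovers all these cases with a direct proof.

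\subsection{Reconstruction from affine stresses}
The affine $1$-stresses of a polytope are the affine dependencies among its vertices, so they encode the polytope up to affine equivalence. Kalai conjectured that for $d\geq 4$, the graph and the affine $2$-stresses also encode a simplicial $d$-polytope, provided that it has no missing $(d-1)$-faces. Cruickshank, Jackson, and Tanigawa \cite{CJT} confirmed this for generic coordinates. Novik and Zheng \cite[Conjecture 1.2]{NZ} extended the conjecture to affine $i$-stresses with $i\leq d/2$. Their main result towards it, \cite[Theorem 6.3]{NZ}, is the identity
\begin{equation}\label{eq:main}
\Stress^a_j(\Delta,p)=\Span\big\{\partial_\mu\omega \,:\, \omega\in\Stress^a_i(\Delta,p),\ \mu\in\M_{i-j}(V)\big\},\qquad 1\leq j<i\leq d/2.
\end{equation}
Here $\Stress^a_k$ is the space of affine $k$-stresses, and $\M_r(V)$ is the set of squarefree monomials of degree $r$ in variables indexed by the vertices. They establish \eqref{eq:main} for simplicial $d$-polytopes whose missing faces have dimension at most $d-2i+1$, and for flag PL $(d-1)$-spheres with generic embeddings. Their proof combines the Lefschetz theorem with the affine partition of unity and with a second partition of unity, for antistars. The latter comes from line shellings for polytopes and from \cite[Theorem 50]{AY} for flag spheres.

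For $d>2i$, Murai, Novik, and Zheng \cite{MNZ} later obtained \eqref{eq:main} under a weaker assumption on missing faces. They interpret it as the vanishing of a socle, and compute that socle from graded Betti numbers using a result of Migliore and Nagel \cite{MN}. Their theorem excludes $d=2i$, and for that case we know of no earlier proof other than the one in \cite{NZ}.

Let $(\Delta,p)$ be the boundary of a simplicial $d$-polytope with its natural embedding, or a $\Z/2\Z$-homology $(d-1)$-sphere with a generic embedding. We show the following.
\begin{itemize}
\item Identity \eqref{eq:main} holds if all missing faces of $\Delta$ have dimension at most $d-2i+1$; see Theorem~\ref{thm:main}. This contains all of \cite[Theorem 6.3]{NZ}. It also covers flag homology spheres, an extension raised at the end of \cite[Section 6.1]{NZ}.
\item If $d>2i$, it is enough that they have dimension at most $d-i$; see Theorem~\ref{thm:MNZ}. This is the theorem of \cite{MNZ}.
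\end{itemize}

The idea is as follows. Let $\partial_c$ be the sum of all the partial derivatives $\partial_v$. By Poincar\'e duality, \eqref{eq:main} reduces to solving an equation $\partial_c\beta=\alpha$ in linear stresses of high degree, given solutions $\beta_v$ of the differentiated equations $\partial_c\beta_v=\partial_v\alpha$. The Lefschetz theorem says that a star carries no nonzero affine stress above its middle degree. One application of this fact shows that $\beta_v$ is supported on the star of $v$. A second shows that $\partial_u\beta_v=\partial_v\beta_u$. The $\beta_v$ are then the partial derivatives of a single polynomial, and that polynomial is the required $\beta$. No shellings, flips, double complexes, or free resolutions are needed.

Several ingredients are borrowed. The socle formulation is from \cite{MNZ}, and Lemma~\ref{lm:vanishing} is the Lefschetz theorem combined with Lee's cone lemma \cite{Lee}. The bound on missing faces enters through the same stars as in \cite[Lemma 6.2]{NZ}. Integrating compatible partial derivatives is a familiar way to build inverse systems; see Mourrain \cite{Mourrain}. Our contribution is to apply it to the stresses of complementary degree, where it replaces both partitions of unity.

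\subsection{Organization of the paper}
Section 2 fixes terminology and states the two results that we quote. Section 3 introduces stresses and proves the vanishing lemma. Section 4 contains the integration argument and the partition of unity. The main theorem is proved in Section 5, and the refinement for $d>2i$ in Section 6.

\section{Preliminaries on polytopes, spheres, and face rings}
Let $\Delta$ be a simplicial complex with vertex set $V$. A \emph{missing face} is an inclusion-minimal subset $M\subseteq V$ that is not in $\Delta$, and $\dim M=|M|-1$. The complex is \emph{flag} if its missing faces all have dimension one. For $\tau\subseteq V$ we put
\[
\st(\tau)=\st(\tau,\Delta)=\{\sigma\subseteq V:\sigma\cup\tau\in\Delta\},\qquad
\lk(\tau)=\{\sigma\in\st(\tau):\sigma\cap\tau=\emptyset\}.
\]
Thus $\st(\emptyset)=\Delta$, and $\st(\tau)$ has no elements if $\tau\notin\Delta$. We call $\Delta$ a \emph{$\Z/2\Z$-homology $(d-1)$-sphere} if the link of each face $\tau$, including $\emptyset$, has the $\Z/2\Z$-homology of a sphere of dimension $d-1-|\tau|$. This class contains the PL spheres and is closed under taking links.

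Let $d\geq1$ and $p:V\to\R^d$. The pair $(\Delta,p)$ is \emph{$d$-admissible} if one of the following holds:
\begin{itemize}
\item $\Delta$ is the boundary complex of a simplicial $d$-polytope $P$, and $p$ lists the positions of the vertices of $P$ (the \emph{natural embedding});
\item $\Delta$ is a $\Z/2\Z$-homology $(d-1)$-sphere, and the $d|V|$ coordinates of $p$ are algebraically independent over $\Q$ (a \emph{generic embedding}).
\end{itemize}

In the ring $\R[X]=\R[x_v:v\in V]$, write $x_\tau=\prod_{v\in\tau}x_v$. For a subcomplex $\Gamma\subseteq\Delta$, let $I_\Gamma=(x_\tau:\tau\subseteq V,\ \tau\notin\Gamma)$. Set
\[
\theta_r=\sum_{v\in V}p(v)_r\,x_v,\qquad \Theta=(\theta_1,\dots,\theta_d),\qquad c=\sum_{v\in V}x_v,
\]
and define the graded algebras
\[
A=\R[X]/\big(I_\Delta+(\Theta)\big),\qquad B(\Gamma,p)=\R[X]/\big(I_\Gamma+(\Theta,c)\big).
\]
An invertible affine change of coordinates in $\R^d$ preserves the ideal $(\Theta,c)$, and hence $B(\Gamma,p)$. So when working with $A$ in the polytopal case, we may and do place the origin in the interior of $P$. In both cases the vectors $p(v)$, $v\in\sigma$, are then linearly independent for each face $\sigma$.

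We quote the following two facts, both of which are also used in \cite{NZ,MNZ}.

\begin{theorem}\label{thm:quoted}
Let $(\Delta,p)$ be $d$-admissible.
\begin{enumerate}
\item {\rm(Poincar\'e duality)} We have $A_k=0$ for $k>d$ and $A_d\cong\R$, and multiplication $A_k\times A_{d-k}\to A_d$ is a perfect pairing.
\item {\rm(Lefschetz theorem)} For $0\leq k\leq d/2$, multiplication by $c^{d-2k}$ is a bijection $A_k\to A_{d-k}$. Consequently, $B(\Delta,p)_k=0$ for all $k>d/2$.
\end{enumerate}
\end{theorem}

Part 1 is the Gorenstein property of homology spheres \cite[Theorem II.5.1]{StanleyBook}; a homology sphere over $\Z/2\Z$ is also one over $\R$ by \cite[Lemma 2.1]{KX}. Part 2 is due to Stanley \cite{Stanley} and McMullen \cite{McMullen} for polytopes. For spheres it comes from the work of Adiprasito \cite{Adiprasito} and of Papadakis and Petrotou \cite{PP}; the form stated here follows from \cite[Theorem 1.3]{KX} by extending scalars to $\R$. Our proofs use only the last sentence of part 2.

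\section{The tools: stresses, duality, and a vanishing lemma}
From now on, $(\Delta,p)$ is $d$-admissible.

\subsection{Stresses and duality}
For $f\in\R[X]$, let $\partial_f$ be the differential operator obtained from $f$ by replacing each $x_v$ with $\partial_v=\partial/\partial x_v$. We abbreviate $\partial_{x_\tau}$ to $\partial_\tau$. The \emph{support} of a monomial is the set of vertices whose variables divide it. A polynomial $\lambda$ is \emph{supported on} $\Gamma$ if the supports of all its monomials belong to $\Gamma$, or equivalently, if $\partial_\tau\lambda=0$ for all $\tau\notin\Gamma$. Directly from the definition,
\begin{equation}\label{eq:support}
\lambda \text{ is supported on } \st(\sigma)\quad\Longrightarrow\quad \partial_\tau\lambda \text{ is supported on } \st(\sigma\cup\tau).
\end{equation}

A \emph{linear $k$-stress} on $\Gamma$ is a polynomial $\lambda\in\R[X]_k$ that is supported on $\Gamma$ and killed by $\partial_{\theta_1},\dots,\partial_{\theta_d}$. It is an \emph{affine $k$-stress} if it is also killed by $\partial_c$. We denote the spaces of these stresses by $\Stress^\ell_k(\Gamma,p)$ and $\Stress^a_k(\Gamma,p)$, and usually omit $p$. Derivatives of stresses are stresses of the same kind, and $A$ acts by differentiation on the linear stresses of $\Delta$.

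Under the perfect pairing $\langle f,\lambda\rangle=\partial_f\lambda$ on $\R[X]_k$, the stress spaces are orthogonal complements:
\begin{equation}\label{eq:perp}
\Stress^\ell_k(\Gamma)=\big(I_\Gamma+(\Theta)\big)_k^{\perp},\qquad
\Stress^a_k(\Gamma)=\big(I_\Gamma+(\Theta,c)\big)_k^{\perp}.
\end{equation}
In particular, $\Stress^\ell_k(\Delta)$ is dual to $A_k$, and $\Stress^a_k(\Gamma)$ is dual to $B(\Gamma,p)_k$.

Fix a generator $\Omega$ of the line $\Stress^\ell_d(\Delta)$. For $a\in A_k$, the stress $\partial_a\Omega$ is the functional $a'\mapsto\partial_{aa'}\Omega$ on $A_{d-k}$. Poincar\'e duality therefore says that
\begin{equation}\label{eq:duality}
A_k\longrightarrow\Stress^\ell_{d-k}(\Delta),\quad a\longmapsto\partial_a\Omega,\qquad\text{is a bijection.}
\end{equation}

\subsection{Affine stresses of high degree on stars}

\begin{lemma}\label{lm:vanishing}
If $\tau\in\Delta$, $|\tau|<d$, and $k>(d-|\tau|)/2$, then $\Stress^a_k(\st(\tau))=0$.
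\end{lemma}

\begin{proof}
We show that $B(\st(\tau),p)_k=0$, by induction on $|\tau|$ for all admissible pairs at once. For $\tau=\emptyset$ this is Theorem~\ref{thm:quoted}(2). Otherwise pick $v\in\tau$ and let $L=\lk(v)$. Translate so that $p(v)=0$. In the polytopal case, also choose coordinates in which all other vertices have positive last coordinate. For each vertex $u$ of $L$ we can then write $p(u)=t_u\,(q(u),1)$ with $t_u\neq0$ and $q(u)\in\R^{d-1}$. The pair $(L,q)$ is $(d-1)$-admissible. Indeed, for a polytope $q$ is the natural embedding of a vertex figure. In the generic case, the coordinates of $q$ are the algebraically independent ratios $p(u)_r/p(u)_d$, $r<d$.

The complex $\st(\tau)$ is the cone with apex $v$ over $\Gamma=\st(\tau\setminus v,L)$. In the presentation of $B(\st(\tau),p)$, the variables of vertices outside $\st(v)$ are zero, and $x_v$ occurs only in the relation $c$. Use this relation to eliminate $x_v$, and substitute $y_u=t_ux_u$. The substitution preserves monomial ideals, turns $\theta_1,\dots,\theta_{d-1}$ into the linear forms of $q$, and turns $\theta_d$ into $\sum_u y_u$. Hence $B(\st(\tau),p)\cong B(\Gamma,q)$. Since $(d-1)-|\tau\setminus v|=d-|\tau|$, the inductive hypothesis applies.
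\end{proof}

\section{Integration and the partition of unity}
The following lemma drives all our results.

\begin{lemma}\label{lm:key}
Let $1\leq k<d/2$ and $a\in A_k$. Suppose that for each $v\in V$ there is $b_v\in A_k$ such that $x_va=cb_v$ and $\partial_{b_v}\Omega$ is supported on $\st(v)$. Then $a\in cA$.
\end{lemma}

\begin{proof}
Put $m=d-k$, $\alpha=\partial_a\Omega$, and $\beta_v=\partial_{b_v}\Omega$. Then $\alpha$ and the $\beta_v$ are linear $m$-stresses on $\Delta$, and
\begin{equation}\label{eq:beta}
\partial_c\beta_v=\partial_v\alpha\qquad\text{for all } v\in V.
\end{equation}

\emph{Step 1: the mixed derivatives agree.} Let $u\neq v$. By \eqref{eq:support}, the linear stress $\partial_u\beta_v-\partial_v\beta_u$ is supported on $\st(\{u,v\})$, so it is zero if $\{u,v\}\notin\Delta$. By \eqref{eq:beta}, it is killed by $\partial_c$. Its degree is $m-1>(d-2)/2$, so by Lemma~\ref{lm:vanishing} it is also zero if $\{u,v\}\in\Delta$.

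\emph{Step 2: integration.} Define
\[
\beta=\frac1{m+1}\sum_{v\in V}x_v\beta_v .
\]
By Step 1 and Euler's identity,
\[
(m+1)\,\partial_u\beta=\beta_u+\sum_v x_v\partial_u\beta_v=\beta_u+\sum_v x_v\partial_v\beta_u=(m+1)\,\beta_u .
\]
Hence $\partial_u\partial_{\theta_r}\beta=\partial_{\theta_r}\beta_u=0$ and $\partial_u(\partial_c\beta-\alpha)=\partial_c\beta_u-\partial_u\alpha=0$ for all $u$ and $r$. A homogeneous polynomial of positive degree with vanishing gradient is zero. So $\partial_{\theta_r}\beta=0$ for all $r$, and $\partial_c\beta=\alpha$.

\emph{Step 3: the support of $\beta$.} Since $\beta_v$ is supported on $\st(v)$, so is $x_v\beta_v$. Thus $\beta$ is supported on $\Delta$.

We have shown that $\beta\in\Stress^\ell_{m+1}(\Delta)$. By \eqref{eq:duality}, $\beta=\partial_b\Omega$ for some $b\in A_{k-1}$. Then $\partial_{cb}\Omega=\alpha=\partial_a\Omega$, and \eqref{eq:duality} gives $a=cb$.
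\end{proof}

The partition of unity \cite[Theorems 4.4 and A.1]{NZ} follows at once, although the later sections do not depend on it.

\begin{theorem}\label{thm:partition}
If $(\Delta,p)$ is $d$-admissible and $1\leq i\leq(d-1)/2$, then
\[
\Stress^a_i(\Delta,p)=\sum_{v\in V}\Stress^a_i(\st(v),p).
\]
\end{theorem}

\begin{proof}
The right side is contained in the left, so it suffices to show that any $a\in\R[X]_i$ orthogonal to the right side is orthogonal to the left. By \eqref{eq:perp}, for each $v$ there is $e_v\in\R[X]_{i-1}$ with $a-ce_v\in I_{\st(v)}+(\Theta)$. As $x_vI_{\st(v)}\subseteq I_\Delta$, we get $x_va=c\,x_ve_v$ in $A$. By \eqref{eq:support}, $\partial_{x_ve_v}\Omega$ is supported on $\st(v)$. Lemma~\ref{lm:key} with $b_v=x_ve_v$ shows that the class of $a$ lies in $cA$. Hence $a$ is orthogonal to $\Stress^a_i(\Delta)$.
\end{proof}

\section{Reconstruction from higher stresses}
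We first put \eqref{eq:main} in dual form, as in \cite{MNZ}.

\begin{lemma}\label{lm:socle}
Let $1\leq j<i$. Suppose that for each $k$ with $j\leq k<i$,
\begin{equation}\label{eq:socle}
a\in A_k\ \text{ and }\ x_va\in cA\ \text{ for all } v\in V\quad\Longrightarrow\quad a\in cA .
\end{equation}
Then the identity \eqref{eq:main} holds.
\end{lemma}

\begin{proof}
Let $j\leq k<i$, and let $a\in A_k$ be orthogonal to the subspace $\sum_v\partial_v\Stress^a_{k+1}(\Delta)$ of $\Stress^a_k(\Delta)$. Each $x_va$ is then orthogonal to $\Stress^a_{k+1}(\Delta)$, and so lies in $cA$ by \eqref{eq:perp}. By \eqref{eq:socle}, $a$ lies in $cA$ and is therefore orthogonal to all of $\Stress^a_k(\Delta)$. Thus $\Stress^a_k(\Delta)=\sum_v\partial_v\Stress^a_{k+1}(\Delta)$. Iterating, we see that $\Stress^a_j(\Delta)$ is spanned by the $\partial_\mu\omega$ with $\omega\in\Stress^a_i(\Delta)$ and $\mu$ a monomial of degree $i-j$.

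Squarefree $\mu$ suffice because of the standard fact that they span $A_{i-j}$. To see this, let $\mu$ have support $\sigma\in\Delta$ and be divisible by $x_v^2$. Since the vectors $p(u)$, $u\in\sigma$, are linearly independent, the relations $\Theta$ express $x_v$ in $A$ through the variables outside $\sigma$. Substituting this for one factor $x_v$ rewrites $\mu$ in terms of monomials with larger support, and we repeat.
\end{proof}

We can now prove the main theorem.

\begin{theorem}\label{thm:main}
Let $1\leq j<i\leq d/2$. Let $(\Delta,p)$ be the boundary of a simplicial $d$-polytope with its natural embedding, or a $\Z/2\Z$-homology $(d-1)$-sphere with a generic embedding. Assume that every missing face of $\Delta$ has dimension at most $d-2i+1$, as is the case whenever $\Delta$ is flag. Then
\[
\Stress^a_j(\Delta,p)=\Span\big\{\partial_\mu\omega:\omega\in\Stress^a_i(\Delta,p),\ \mu\in\M_{i-j}(V)\big\}.
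\]
In particular, $\Stress^a_i(\Delta,p)$ determines $\Stress^a_j(\Delta,p)$, and it determines $p$ up to an invertible affine transformation.
\end{theorem}

\begin{proof}
We verify \eqref{eq:socle} for $1\leq k<i$. Suppose that $x_va=cb_v$ for all $v$, where $a,b_v\in A_k$. Put $\alpha=\partial_a\Omega$ and $\beta_v=\partial_{b_v}\Omega$, so that $\partial_c\beta_v=\partial_v\alpha$. By Lemma~\ref{lm:key}, it is enough to show that $\beta_v$ is supported on $\st(v)$.

If it is not, some monomial of $\beta_v$ has support $\sigma\in\Delta$ with $\sigma\cup v\notin\Delta$. Choose a missing face $M\subseteq\sigma\cup v$. It must contain $v$; let $\tau=M\setminus v$. Since $\tau\subseteq\sigma$, the polynomial $\partial_\tau\beta_v$ is nonzero. It is a linear stress of degree $d-k-|\tau|$, supported on $\st(\tau)$ by \eqref{eq:support}. It is even an affine stress, because
\[
\partial_c\partial_\tau\beta_v=\partial_\tau\partial_v\alpha=\partial_M\alpha=0 .
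\]
But $|\tau|=\dim M\leq d-2i+1<d-2k$, so $d-k-|\tau|>(d-|\tau|)/2$. This contradicts Lemma~\ref{lm:vanishing}.

For the last assertion, take $j=1$. The space $\Stress^a_1(\Delta,p)$ consists of the affine dependencies of the points $p(v)$. These points affinely span $\R^d$, so their dependencies determine them up to an invertible affine map.
\end{proof}

\section{Larger missing faces}
We finish by observing that when $d>2i$, Steps 1 and 3 of Lemma~\ref{lm:key} can be carried out without stars. This gives a short proof of the main theorem of \cite[Section 3]{MNZ}. That theorem includes the result on $k$-stacked polytopes in \cite[Section 7]{NZ}, where $i\leq k\leq d/2-1$.

\begin{theorem}\label{thm:MNZ}
Let $(\Delta,p)$ be $d$-admissible and let $1\leq j<i<d/2$. If every missing face of $\Delta$ has dimension at most $d-i$, then \eqref{eq:main} holds.
\end{theorem}

\begin{proof}
Again we verify \eqref{eq:socle} for $1\leq k<i$. Given $a,b_v\in A_k$ with $x_va=cb_v$ for all $v$, follow the proof of Lemma~\ref{lm:key}, with the same notation. The assumption on the supports of the $\beta_v$ was used only in Steps 1 and 3, which we replace as follows.

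For Step 1, note that $\partial_u\beta_v-\partial_v\beta_u$ is an affine stress on $\Delta$ of degree $m-1\geq d-i>d/2$. It vanishes by Lemma~\ref{lm:vanishing} with $\tau=\emptyset$.

For Step 3, let $M$ be a missing face. Then $|M|\leq d-i+1\leq m$, so $\partial_M\beta$ is homogeneous of positive degree $m+1-|M|$. Its partial derivatives $\partial_u\partial_M\beta=\partial_M\beta_u$ all vanish. Hence $\partial_M\beta=0$ for every missing face $M$, which means that $\beta$ is supported on $\Delta$.
\end{proof}

\begin{remark}
For $d=2i$, the assumption of Theorem~\ref{thm:main} says that $\Delta$ is flag, and in general it cannot be relaxed to allow missing triangles. Take $d=6$ and let $\Delta$ be the join of three boundaries of triangles. The Hilbert series of $A$ is $(1+t+t^2)^3$, so $\Stress^a_1$, $\Stress^a_2$, $\Stress^a_3$ have dimensions $2$, $3$, $1$. The first derivatives of an affine $3$-stress span a space of dimension at most $\dim B(\Delta,p)_1=2$, so \eqref{eq:main} fails for $(i,j)=(3,2)$. We claim no novelty for this observation; see \cite[Section 6]{NZ26} for counterexamples to conjectures of \cite{NZ}.
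\end{remark}

{\small
\begin{thebibliography}{99}
\bibitem{Adiprasito} K.~Adiprasito. Combinatorial Lefschetz theorems beyond positivity. arXiv:1812.10454.

\bibitem{AY} K.~Adiprasito and G.~Yashfe. The partition complex: an invitation to combinatorial commutative algebra. arXiv:2008.01044.

\bibitem{CJT} J.~Cruickshank, B.~Jackson, and S.~Tanigawa. Global rigidity of triangulated manifolds. \emph{Adv. Math.}, 2024.

\bibitem{KX} K.~Karu and E.~Xiao. On the anisotropy theorem of Papadakis and Petrotou. \emph{Algebr. Comb.}, 6, 2023. arXiv:2204.07758.

\bibitem{Lee} C.~W.~Lee. P.L.-spheres, convex polytopes, and stress. \emph{Discrete Comput. Geom.}, 15:389--421, 1996.

\bibitem{McMullen} P.~McMullen. On simple polytopes. \emph{Invent. Math.}, 113:419--444, 1993.

\bibitem{MN} J.~Migliore and U.~Nagel. Reduced arithmetically Gorenstein schemes and simplicial polytopes with maximal Betti numbers. \emph{Adv. Math.}, 180:1--63, 2003.

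\bibitem{Mourrain} B.~Mourrain. Isolated points, duality and residues. \emph{J. Pure Appl. Algebra}, 117--118:469--493, 1997.

\bibitem{MNZ} S.~Murai, I.~Novik, and H.~Zheng. Affine stresses, inverse systems, and reconstruction problems. \emph{Int. Math. Res. Not.}, 2024. arXiv:2306.09816.

\bibitem{NZ} I.~Novik and H.~Zheng. Affine stresses: the partition of unity and Kalai's reconstruction conjectures. arXiv:2208.06693.

\bibitem{NZ26} I.~Novik and H.~Zheng. Lower bounds on the $g$-numbers of spheres without large missing faces. arXiv:2604.16905.

\bibitem{PP} S.~A.~Papadakis and V.~Petrotou. The characteristic 2 anisotropicity of simplicial spheres. arXiv:2012.09815.

\bibitem{Stanley} R.~P.~Stanley. The number of faces of a simplicial convex polytope. \emph{Adv. Math.}, 35:236--238, 1980.

\bibitem{StanleyBook} R.~P.~Stanley. \emph{Combinatorics and Commutative Algebra}. Birkh\"auser, Boston, second edition, 1996.
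\end{thebibliography}
}

\end{document}
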